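\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\Sch}{\mathscr S}

\title[The optimal Carleson measure condition]{The optimal Carleson measure condition for Toeplitz operators on the Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wu and Zheng proved that a Toeplitz operator $T_g$ on the Fock space of $\C^n$ is bounded if the derivatives of order at most $2n+1$ of the critical heat transform of $g$ define Carleson measures. We show that the optimal order is $2n$. It is enough to test the heat transform and two derivatives of order $2n$ which form an elliptic system, and $T_g$ is then bounded on $F^p_\alpha$ for $1<p<\infty$. No smaller real order suffices, even if the heat transform vanishes at infinity. At order $2n$ the frequency decomposition of $T_g$ converges strongly, but in general not in norm. We also find the exact range of orders for $L^r$ Carleson conditions and for the Schatten classes. The proof uses Lacey's bilinear maximal theorem.
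\end{abstract}
\maketitle

\section{Introduction}

Fix $\alpha>0$ and put $d\lambda_\alpha(z)=(\frac\alpha\pi)^ne^{-\alpha|z|^2}dz$, where $dz$ is Lebesgue measure on $\C^n$. The entire functions in $L^2(d\lambda_\alpha)$ form the Fock space $F^2_\alpha$. We write $P$ for the orthogonal projection onto it,
$$k_w(z)=e^{\alpha\langle z,w\rangle-\frac\alpha2|w|^2}$$
for its normalized reproducing kernels, and $\cD$ for their linear span. Let $Uf(z)=f(z)e^{-\alpha|z|^2/2}$. For $1\le p\le\infty$, the space $F^p_\alpha$ consists of the entire functions with $\|f\|_{p,\alpha}=\|Uf\|_p<\infty$, and $\cD$ is dense in it if $p<\infty$; see \cite{Zhu}. Throughout, $d=2n$, we identify $\C^n$ with $\R^d$, $z\cdot w=\Re\langle z,w\rangle$, and $p'$ is the conjugate exponent.

A measurable function $g$ is \emph{admissible} if $gk_w\in L^2(d\lambda_\alpha)$ for all $w$. The Toeplitz operator $T_gf=P(gf)$ is then defined on $\cD$. We call it bounded on $F^p_\alpha$ if $\|T_gf\|_{p,\alpha}\le C\|f\|_{p,\alpha}$ for $f\in\cD$.

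Let $\gamma_t(z)=(\pi t)^{-n}e^{-|z|^2/t}$ and let $\cH_tg=g*\gamma_t$ be the heat transform, with $\cH_0g=g$. The Berezin transform of $T_g$ is $\cH_{1/\alpha}g$, and its Weyl symbol is the smooth function
$$\sigma_g=\cH_{\frac1{2\alpha}}g .$$
Berger and Coburn \cite{BC} proved that $T_g$ is bounded if the derivatives of $\sigma_g$ of order at most $2n+1$ are bounded. They conjectured that $T_g$ is bounded exactly when $\sigma_g$ is. Both implications were recently disproved by Looi \cite{Looi} and by Virtanen \cite{Vir}, and further examples are due to Yan and Zheng \cite{YZ}. Thus boundedness of $\sigma_g$ is not enough, and one asks how much regularity is.

Let $\cC$ be the space of functions $h$ for which $|h|\,dz$ is a Carleson measure on the Fock space:
$$\|h\|_\cC=\sup_z\int_{B(z,1)}|h|\approx\|\cH_{2/\alpha}|h|\|_\infty<\infty .$$
Let $\cC_u$ be the closure of $L^\infty$ in $\cC$. Its elements are the functions which are uniformly integrable over unit balls.

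Let $\cF f(z)=\int f(w)e^{-2\pi iz\cdot w}dw$, $a_t=\cF\gamma_t=e^{-\pi^2t|\cdot|^2}$ and $\tau_yf=f(\cdot-y)$. Fix a partition of unity $\varphi_x=\tau_x\varphi_0$, $x\in\Gamma=\mathbb Z^d$, with $\varphi_0\in C_c^\infty$. If $\sigma_g\in\cC$, the functions
$$g_x=\sigma_g*\cF\big(\varphi_xa^{-1}_{\frac1{2\alpha}}\big)$$
are bounded. The main theorem of Wu and Zheng \cite{WZ} says that if $\partial^\beta\sigma_g\in\cC$ for all $|\beta|\le2n+1$, then $T_g$ is bounded on $F^2_\alpha$ and $T_g=\sum_xT_{g_x}$ in norm, with an integral formula for each term.

An \emph{elliptic system of order $k$} is a tuple $L=(L_1(\partial),\dots,L_m(\partial))$, where the $L_l$ are linearly independent homogeneous polynomials of degree $k$, with complex coefficients and no common zero in $\R^d\setminus\{0\}$. Here is our main theorem.

\begin{theorem}\label{main}
Let $L$ be an elliptic system of order $2n$ with $m\ge2$, and let $1<p<\infty$. Suppose that $g$ is admissible and that $\sigma_g$ and $L\sigma_g$ belong to $\cC$.
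\begin{enumerate}
\item[(i)] $T_g$ is bounded on $F^p_\alpha$, and
$$\|T_g\|_{F^p_\alpha\to F^p_\alpha}\le C_{n,\alpha,p,L}\big(\|\sigma_g\|_\cC+\|L\sigma_g\|_\cC\big).$$
\item[(ii)] The series $\sum_{x\in\Gamma}T_{g_x}$ converges unconditionally to $T_g$ in the strong operator topology of $F^p_\alpha$. The function $\sigma_g$ is bounded, and for $t\ge0$ we have the norm convergent integral
$$T_{g_x}=\int\cF\big(\varphi_xa^{-1}_{\frac1{2\alpha}+t}\big)(y)\,T_{\tau_y\cH_t\sigma_g}\,dy .$$
\item[(iii)] If $L\sigma_g\in\cC_u$, the series converges unconditionally in operator norm.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks.} One may take $L=(\Delta^n,\partial_1^{2n})$. The $\binom{4n+1}{2n}$ Carleson conditions of \cite{WZ} are then replaced by three, of order at most $2n$. If $h$ and $\nabla h$ are in $\cC$, then the mollifications of $h$ converge in $\cC$, so $h\in\cC_u$. Hence the hypothesis of \cite{WZ} implies that of (iii), and Theorem \ref{main} contains their theorem. Their application to the Toeplitz algebra, the $C^*$-algebra generated by $\{T_h:h\in L^\infty\}$, extends as well.

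\begin{corollary}
Under the hypotheses of (iii), $T_g$ belongs to the Toeplitz algebra on $F^2_\alpha$. It is compact if and only if $\cH_{1/\alpha}g\in C_0(\C^n)$.
\end{corollary}

\begin{proof}
Take $t=\frac1{2\alpha}$. By (ii) and (iii), $T_g$ is in the closed span of the Toeplitz operators with the bounded symbols $\tau_y\cH_{1/\alpha}g$. These operators are compact if $\cH_{1/\alpha}g\in C_0$. The converse holds because $k_z\to0$ weakly as $|z|\to\infty$.
\end{proof}

To discuss sharpness we allow real orders. Let $W^{s,r}$ be the Sobolev space on $\R^d$ if $s\ge0$ is an integer, and the Slobodeckij space $B^s_{r,r}$ otherwise. Fix $0\le\chi\in C_c^\infty(B(0,1))$ with $\int\chi=1$, and put
$$\cN_{s,r}\sigma(c)=\|\chi\,\sigma(c+\cdot)\|_{W^{s,r}} .$$
For integer $s$ and finite $r$, this function is bounded exactly when $|\partial^\beta\sigma|^r dz$ is a Carleson measure for all $|\beta|\le s$.

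\begin{theorem}\label{sharp}
Each of the following holds for some admissible $g$.
\begin{enumerate}
\item[(a)] $\sigma_g\in C_0(\C^n)$ and $\cN_{s,1}\sigma_g\in L^\infty$ for every $s<2n$, but $T_g$ is unbounded on every $F^p_\alpha$, $1\le p\le\infty$.
\item[(b)] For a prescribed single homogeneous elliptic operator $L$ of order $2n$ with real coefficients, $L\sigma_g\in\cC$ and $\cN_{s,1}\sigma_g\in L^\infty$ for every $s<2n$, but $T_g$ is unbounded on every $F^p_\alpha$.
\item[(c)] $\partial^\beta\sigma_g\in\cC$ for all $|\beta|\le2n$, but $T_g$ is not in the Toeplitz algebra. In particular, $\sum T_{g_x}$ does not converge in norm on $F^2_\alpha$.
\end{enumerate}
\end{theorem}

So for real elliptic systems the condition $m\ge2$ is necessary and sufficient. Part (b) also holds for a complex $L$ if $1/L$ has nonzero mean on the unit sphere. We do not decide the case of a single complex operator with zero mean.

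In the whole Sobolev scale, Theorem \ref{main} is the only endpoint at which boundedness holds.

\begin{theorem}\label{range}
Let $1\le p,r\le\infty$ and $s\ge0$. The operator $T_g$ is bounded on $F^p_\alpha$ for every admissible $g$ with $\cN_{s,r}\sigma_g\in L^\infty$ if and only if
$$s>2n\max\Big\{\frac1r,\frac1p,\frac1{p'}\Big\},\qquad\text{or}\qquad s=2n,\quad r=1,\quad 1<p<\infty .$$
\end{theorem}

There is a large literature on Weyl operators with symbols of limited smoothness; see Sj\"ostrand \cite{Sj}, Boulkhemair \cite{Bou} and, for Wiener amalgam spaces, Guo, Chen, Fan and Zhao \cite{GCFZ}. The sufficiency of the strict inequality in Theorem \ref{range} is a result of that kind, obtained by summing the norms of frequency blocks, and we claim no novelty for it. Such a summation produces operators in the Toeplitz algebra, so by Theorem \ref{sharp}(c) it cannot give Theorem \ref{main}. In another direction, \cite{YZ} characterizes boundedness through an infinite sequence of iterated Berezin transforms. That criterion is nonlinear in $g$ and does not address the number of derivatives.

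In our proof the dominant frequency of $\sigma_g$ may change from point to point. The resulting supremum over scales is a bilinear maximal function, and we control it by Lacey's theorem \cite{Lac}. Conversely, Theorem \ref{main} implies the bilinear maximal inequality with values in $L^1$ (Remark \ref{converse}).

Section 2 describes $T_g$ and $T_{g_x}$ through a local Fourier transform of $\sigma_g$. Section 3 proves Theorem \ref{main}, and Section 4 proves Theorems \ref{sharp} and \ref{range}. Section 5 finds the optimal order for the Schatten classes.

\section{Decomposition}

We first reduce the problem to estimates for positive integral operators. Let $\Sch$ be the Schwartz space. Put $\gamma=\gamma_{\frac1{2\alpha}}$, $[y,\xi]=\Im\langle y,\xi\rangle=y\cdot i\xi$, and
$$\widehat u(\xi)=\int u(y)e^{4i\alpha[y,\xi]}dy=\cF^{-1}u\big(\tfrac{2\alpha}\pi i\xi\big).$$
For $\psi\in\Sch$ let
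$$V_\psi\sigma(c,\xi)=\big(\psi\,\sigma(c+\cdot)\big)^{\wedge}(\xi),\qquad V=V_\gamma .$$
For $G\ge0$ on $\C^n\times\C^n$ let $K_GF(w)=\int G(\frac{z+w}2,\frac{z-w}2)F(z)\,dz$. Thus, for $F,H\ge0$,
\begin{equation}\label{form}
\int (K_GF)\,H=2^d\iint G(c,\xi)F(c+\xi)H(c-\xi)\,d\xi\,dc .
\end{equation}
The next lemma is the usual formula for the matrix of a Weyl operator, checked for admissible symbols.

\begin{lemma}\label{kernel}
If $g$ is admissible and $f\in\cD$, then
\begin{gather}
\langle T_gk_{c+\xi},k_{c-\xi}\rangle=e^{2i\alpha[c,\xi]}V\sigma_g(c,\xi),\label{matrix}\\
U(T_gf)(w)=\Big(\frac\alpha\pi\Big)^n\int\langle T_gk_z,k_w\rangle\,Uf(z)\,dz .\label{repr}
\end{gather}
In particular $|U(T_gf)|\lesssim K_{|V\sigma_g|}|Uf|$.
\end{lemma}

\begin{proof}
Expanding the exponentials gives
$$\langle T_gk_{c+\xi},k_{c-\xi}\rangle=e^{-\alpha|\xi|^2}\int g(y)\gamma_{\frac1\alpha}(y-c)e^{2i\alpha[y,\xi]}dy .$$
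Since $\gamma(u-y)\gamma(u-c)=\gamma_{\frac1\alpha}(y-c)\gamma_{\frac1{4\alpha}}(u-\frac{y+c}2)$, we have
$$\int\gamma(u-y)\gamma(u-c)e^{4i\alpha[u-c,\xi]}du=\gamma_{\frac1\alpha}(y-c)e^{-\alpha|\xi|^2}e^{2i\alpha[y-c,\xi]} .$$
Multiply by $g(y)$ and integrate. Fubini's theorem applies because $|g|*\gamma_{1/\alpha}$ is finite, and \eqref{matrix} follows. For \eqref{repr}, write $U(T_gf)(w)=\langle f,P(\bar gk_w)\rangle$ and use $\langle f,h\rangle=(\frac\alpha\pi)^n\int\langle f,k_z\rangle\langle k_z,h\rangle dz$.
\end{proof}

All the pieces of the decomposition have a common majorant. Put
$$\omega_x(\xi)=\big(1+|x-\tfrac{2\alpha}\pi i\xi|^2\big)^{-d},\qquad x\in\Gamma .$$

\begin{lemma}\label{majorant}
There are finitely many $\phi_l,\psi_l\in\Sch$ such that, for every admissible $g$ with $\sigma_g\in\cC$,
$$|V\sigma_{g_x}(c,\xi)|\le\omega_x(\xi)G(c,\xi),\qquad G(c,\xi)=\sum_l\int|\phi_l(y)|\,|V_{\psi_l}\sigma_g(c-y,\xi)|\,dy .$$
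Moreover $\sum_xV\sigma_{g_x}=V\sigma_g$ pointwise.
\end{lemma}

\begin{proof}
We have $\sigma_{g_x}=\sigma_g*\cF\varphi_x$. Hence $\sum\sigma_{g_x}=\sigma_g$ in $\Sch'$, which gives the last assertion. Fix $c,\xi$, put $\eta=\frac{2\alpha}\pi i\xi$, and let
$$E_\psi(y)=e^{-2\pi i\eta\cdot y}V_\psi\sigma_g(c-y,\xi)=\int\psi(u+y)\sigma_g(c+u)e^{2\pi i\eta\cdot u}du .$$
These functions are bounded, and $\partial^\beta E_\psi=E_{\partial^\beta\psi}$. Now
$$V\sigma_{g_x}(c,\xi)=\int\cF\varphi_x(y)V\sigma_g(c-y,\xi)\,dy=\int e^{2\pi i(\eta-x)\cdot y}\,\cF\varphi_0(y)E_\gamma(y)\,dy .$$
Integrate by parts with $(1-\Delta_y/4\pi^2)^d$ and apply the Leibniz rule.
\end{proof}

\begin{lemma}\label{local}
Let $L$ be an elliptic system of order $d$, let $\sigma$ be smooth with $\sigma,L\sigma\in\cC$, and let $\psi\in\Sch$. Then $u_c=\psi\,\sigma(c+\cdot)$ satisfies
$$\sup_c\big(\|u_c\|_1+\|Lu_c\|_1\big)\lesssim\|\sigma\|_\cC+\|L\sigma\|_\cC .$$
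If $L\sigma\in\cC_u$, then $\sup_c\|(|Lu_c|-\kappa)_+\|_1\to0$ as $\kappa\to\infty$.
\end{lemma}

\begin{proof}
Take $\chi_0\in C_c^\infty$ equal to $1$ near $0$. For $|\beta|<d$ we have $\partial^\beta\sigma=k_{\beta,0}*\sigma+\sum_lk_{\beta,l}*L_l(\partial)\sigma$, where
$$\cF k_{\beta,0}=(2\pi i\eta)^\beta\chi_0,\qquad\cF k_{\beta,l}=(2\pi i\eta)^\beta(1-\chi_0)\frac{\overline{L_l(2\pi i\eta)}}{|L(2\pi i\eta)|^2}.$$
These are symbols of negative order, so the kernels are integrable and decay rapidly at infinity. We have $\|k*h\|_\cC\le\|k\|_1\|h\|_\cC$ and $\Sch*\cC\subset L^\infty$, whence $L^1*\cC\subset\cC_u$. So $\partial^\beta\sigma\in\cC_u$, with norm $\lesssim\|\sigma\|_\cC+\|L\sigma\|_\cC$.

Each component of $Lu_c$ is a finite sum of terms $\tilde\psi\,h(c+\cdot)$, where $\tilde\psi\in\Sch$ and $h$ is either $L_l(\partial)\sigma$ or $\partial^\beta\sigma$ with $|\beta|<d$. The first assertion follows from $\|\tilde\psi\,h(c+\cdot)\|_1\lesssim\|h\|_\cC$. For the second, split each $h$ into a bounded function and a function of small norm in $\cC$.
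\end{proof}

\section{Estimation}

Two estimates are needed for Theorem \ref{main}. The first says that for each $c$ the dyadic pieces of $V\sigma_g(c,\cdot)$ are summable. The second turns this into a bound for $K_{|V\sigma_g|}$.

Let $1<\rho\le2$ and $\nu=\rho'$. Put $A_0=\{|\xi|<1\}$, $A_j=\{2^{j-1}\le|\xi|<2^j\}$ for $j\ge1$, and
$$M_j(h)=\Big(2^{-jd}\int_{A_j}|h|^\nu\Big)^{1/\nu},\qquad[h]_s=\sum_{j\ge0}2^{js}M_j(h).$$

For $\kappa=0$ the next lemma follows from Stolyarov's embedding theorem \cite{Sto}, and for the gradient from Kolyada's \cite{Kol}. We need a uniform bound for the tails, so we give a direct proof. It uses the idea, from \cite{ASW,Sto}, of telescoping the $L^1$ norms of the successive averages of $f$. Test fields made from cut-off polynomials appear in \cite{BVS}.

\begin{lemma}\label{hardy}
Let $L$ be an elliptic system of order $k\ge1$ with $m\ge2$. Let $u\in L^1$ and $f=Lu\in L^1(\R^d;\C^m)$. Then for all $\kappa\ge0$ and all integers $J\ge0$,
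\begin{equation}\label{tail}
\sum_{j\ge J}M_j(\widehat f\,)\le C_{L,\rho,\alpha}\Big(\|(|f|-\kappa)_+\|_1+(\kappa2^{-Jd})^{1/\nu}\|f\|_1^{1/\rho}\Big).
\end{equation}
Consequently $[\widehat u]_k\lesssim\|u\|_1+\|Lu\|_1$.
\end{lemma}

\begin{proof}
The class of such $f$ is invariant under translations, dilations and the heat transform.

\emph{Step 1: test fields.} Take $\chi_0\in C_c^\infty(B(0,1))$ equal to $1$ on $B(0,\frac12)$, and let $\mathbf e_1,\dots,\mathbf e_m$ be the standard basis of $\C^m$. Given $l$, pick $l'\ne l$. By linear independence there is a homogeneous polynomial $q$ of degree $k$ with $L_{l'}(\partial)q=1$ and $L_l(\partial)q=0$. The field
$$\Phi^l=L_{l'}(\partial)(\chi_0q)\,\mathbf e_l-L_l(\partial)(\chi_0q)\,\mathbf e_{l'}$$
equals $\mathbf e_l$ on $B(0,\frac12)$. Since $L_l(\partial)$ and $L_{l'}(\partial)$ commute, integration by parts gives $\int\langle f,\overline{\Phi^l}\rangle=0$.

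For a unit vector $e\in\C^m$ let $\Phi_e=\sum_le_l\overline{\Phi^l}$. Then $|\Phi_e|\le C_0$ with $C_0$ independent of $e$. For an integer $N\ge1$ put
$$\Phi(y)=\frac1N\sum_{j=0}^{N-1}\Phi_e(2^jy).$$
We have $|\Phi|\le C_0$ and $\int f\cdot\tau_y\Phi=0$ for all $y$. At each point, all the fields $\Phi_e(2^j\cdot)$ except at most one are equal to $e$ or to $0$. Therefore
$$e\cdot\Phi\ge\mathbf 1_{B(0,2^{-N})}-C_0N^{-1}\mathbf 1_{B(0,1)} .$$
We also have
$$\big||f|e-f\big|=\big(2|f|(|f|-e\cdot f)\big)^{1/2}\le N^{-1}|f|+N(|f|-e\cdot f).$$
Since $\int|f|\,e\cdot\tau_y\Phi=\int(|f|e-f)\cdot\tau_y\Phi$, we obtain
\begin{equation}\label{nonconc}
\int_{B(y,2^{-N})}|f|\le2C_0\int_{B(y,1)}\Big(N^{-1}|f|+N(|f|-e\cdot f)\Big).
\end{equation}

\emph{Step 2: passing from one scale to the next.} Let
$$\Lambda_r(h)=\Big(\sum_Q\Big(\int_Q|h|\Big)^\rho\Big)^{1/\rho},$$
where $Q$ runs over the cubes $r(x+[0,1)^d)$, $x\in\mathbb Z^d$. Then
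\begin{equation}\label{trivial}
\Lambda_r(h)\le\|h\|_1,\qquad\Lambda_r(h)\le(r^d\|h\|_\infty)^{1/\nu}\|h\|_1^{1/\rho}.
\end{equation}
Let $\varepsilon$ be a power of $\frac12$ with $\varepsilon\sqrt d<2^{-N}$. Put $B=\cH_1|f|$ and $D=B-|\cH_1f|\ge0$.

Let $Q$ be a unit cube of the grid and let $z\in Q$. Choose $e$ with $e\cdot\cH_1f(z)=|\cH_1f(z)|$. For $y\in Q$ we have $\gamma_1(z-\cdot)\gtrsim1$ on $B(y,1)$. So \eqref{nonconc} gives $\int_{Q'}|f|\lesssim N^{-1}B(z)+ND(z)$ for each grid cube $Q'\subset Q$ of side $\varepsilon$. Also $\int_Q|f|\lesssim B(z)$. Hence, with constants independent of $N$,
\begin{align*}
\Big(\sum_{Q'\subset Q}\Big(\int_{Q'}|f|\Big)^\rho\Big)^{1/\rho}&\lesssim\big(N^{-1}B(z)+ND(z)\big)^{1/\nu}B(z)^{1/\rho}\\
&\le N^{-1/\nu}\big(|\cH_1f(z)|+2N^2D(z)\big).
\end{align*}
Integrate over $z\in Q$ and take the $\ell^\rho$ norm in $Q$. Fixing $N$ large, we get
$$\Lambda_\varepsilon(f)\le\tfrac12\Lambda_1(\cH_1f)+C_1\Lambda_1(D).$$
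By dilation, for every $r>0$,
$$\Lambda_{\varepsilon r}(f)\le\tfrac12\Lambda_r(\cH_{r^2}f)+C_1\Lambda_r\big(\cH_{r^2}|f|-|\cH_{r^2}f|\big).$$

The function $\Psi(w)=(|w|-\kappa)_+$ is convex on $\C^m$, and $|w|=\Psi(w)+\min(|w|,\kappa)$. Thus
$$0\le\cH_{r^2}|f|-|\cH_{r^2}f|\le\big(\cH_{r^2}\Psi(f)-\Psi(\cH_{r^2}f)\big)+\cH_{r^2}\min(|f|,\kappa),$$
and the first term on the right is nonnegative by Jensen's inequality. From \eqref{trivial} we conclude that
\begin{equation}\label{step}
\begin{split}
\Lambda_{\varepsilon r}(f)\le{}&\tfrac12\Lambda_r(\cH_{r^2}f)+C_1\big(\|\Psi(f)\|_1-\|\Psi(\cH_{r^2}f)\|_1\big)\\
&+C_1(\kappa r^d)^{1/\nu}\|f\|_1^{1/\rho}.
\end{split}
\end{equation}

\emph{Step 3: summation.} For $l\ge0$ put
$$r_l=2^{-J}\varepsilon^l,\qquad f^{(l)}=\cH_{r_l^2/(1-\varepsilon^2)}f,\qquad b_l=\Lambda_{r_l}(f^{(l)}).$$
Then $\cH_{r_l^2}f^{(l+1)}=f^{(l)}$. Applying \eqref{step} to $f^{(l+1)}$ with $r=r_l$ gives
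$$b_{l+1}\le\tfrac12b_l+C_1\big(\|\Psi(f^{(l+1)})\|_1-\|\Psi(f^{(l)})\|_1\big)+C_1(\kappa r_l^d)^{1/\nu}\|f\|_1^{1/\rho}.$$
The differences telescope, and $\|\Psi(f^{(l)})\|_1\le\|\Psi(f)\|_1$. By \eqref{trivial}, $b_0\le\|\Psi(f)\|_1+(\kappa r_0^d)^{1/\nu}\|f\|_1^{1/\rho}$. So $\sum b_l$ is bounded by the right side of \eqref{tail}.

Each $j\ge J$ satisfies $\varepsilon r_l<2^{-j}\le r_l$ for one $l$, and each $l$ occurs $\log_2(1/\varepsilon)$ times. On $A_j$ we then have $|\widehat f|\lesssim|(\cH_{r_l^2}f^{(l)})^\wedge|$. The Hausdorff--Young inequality gives
$$M_j(\widehat f\,)\lesssim r_l^{d/\nu}\|\cH_{r_l^2}f^{(l)}\|_\rho\lesssim b_l .$$
For the last inequality, dilate to $r_l=1$, use $\sup_Q|\cH_1h|\lesssim\sum_{Q'}e^{-\operatorname{dist}(Q,Q')^2}\int_{Q'}|h|$, and apply Young's inequality on $\mathbb Z^d$. This proves \eqref{tail}.

The final assertion follows from \eqref{tail} with $\kappa=0$, since $M_0(\widehat u)\lesssim\|u\|_1$ and, by ellipticity,
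\begin{equation}\label{ell}
2^{jk}M_j(\widehat u)\lesssim M_j(\widehat f\,)\qquad(j\ge1).
\end{equation}
\end{proof}

We use the following theorem of Lacey \cite{Lac}. \emph{If $1<p_1,p_2<\infty$, $\frac1{r_0}=\frac1{p_1}+\frac1{p_2}$ and $\frac23<r_0\le1$, then}
$$\Big\|\sup_{r>0}\frac1{2r}\int_{-r}^r|F(\cdot+t)H(\cdot-t)|\,dt\Big\|_{L^{r_0}(\R)}\lesssim\|F\|_{L^{p_1}(\R)}\|H\|_{L^{p_2}(\R)} .$$
The remaining exponents are the subject of the recent preprint \cite{Full}, which we do not need. We do need a bound in $\R^d$ for some exponent below $1$. Averaging over directions does not give this directly, because Minkowski's inequality fails there.

\begin{lemma}\label{bilinear}
For each $1<p<\infty$ there is $\rho\in(1,2]$ such that
$$\int_{\R^d}\sup_{r>0}\Big(r^{-d}\int_{|\xi|<r}|F(c+\xi)H(c-\xi)|^\rho d\xi\Big)^{1/\rho}dc\lesssim\|F\|_p\|H\|_{p'} .$$
\end{lemma}

\begin{proof}
For a unit vector $\theta$ put
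$$\cM_\theta(F,H)(c)=\sup_{r>0}\frac1{2r}\int_{-r}^r|F(c+t\theta)H(c-t\theta)|\,dt,\qquad\cM_\theta F=\cM_\theta(F,1).$$
Fix $2<s<2+\frac1d$. A special case of the results of \cite{CDR} is
\begin{equation}\label{cdr}
\big\|\,\|\cM_\theta F\|_{L^s(d\theta)}\big\|_2\lesssim\|F\|_2 .
\end{equation}
We recall the argument. For $F\ge0$ we have $\cM_\theta F\lesssim\sup_{j\in\mathbb Z}R_{j,\theta}F$, where $R_{j,\theta}$ has Fourier multiplier $e^{-4^j(\eta\cdot\theta)^2}$. Take the Littlewood--Paley decomposition $F=\sum_{l\ge0}F_{j,l}$, where $F_{j,0}$ has frequencies $|\eta|\lesssim2^{-j}$ and $F_{j,l}$ has frequencies $|\eta|\approx2^{l-j}$ for $l\ge1$. Let $E_l=\sup_j|R_{j,\theta}F_{j,l}|$.

The kernel of $F\mapsto R_{j,\theta}F_{j,l}$ is $O(2^{(l-j)d}(1+2^{-j}|y|)^{-d-1})$. So $E_l$ is at most $C2^{ld}$ times the Hardy--Littlewood maximal function of $F$, uniformly in $\theta$. This handles $l=0$. For $l\ge1$, replace the supremum by a square sum and use Plancherel's theorem with $\int e^{-2\cdot4^j(\eta\cdot\theta)^2}d\theta\lesssim(2^j|\eta|)^{-1}$. This gives $\iint E_l^2\,d\theta\,dc\lesssim2^{-l}\|F\|_2^2$. By H\"older's inequality,
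$$\big\|\,\|E_l\|_{L^s(d\theta)}\big\|_2\lesssim2^{-l/s+ld(1-2/s)}\|F\|_2 ,$$
and summation in $l$ gives \eqref{cdr}.

Now let $F,H\ge0$ with $\|F\|_p=\|H\|_{p'}=1$. For small $\vartheta>0$ define $\rho,p_1,p_2$ by
$$\rho=1+\vartheta\Big(\frac12-\frac1s\Big),\qquad\frac\rho p=\frac{1-\vartheta}{p_1}+\frac\vartheta2,\qquad\frac\rho{p'}=\frac{1-\vartheta}{p_2},$$
and put $\frac1{r_0}=\frac1{p_1}+\frac1{p_2}$. Then
\begin{equation}\label{exps}
\frac{1-\vartheta}{r_0}+\frac\vartheta s=1,\qquad\frac{1-\vartheta}{r_0}+\frac\vartheta2=\rho .
\end{equation}
We have $r_0<1$, and $(p_1,p_2,r_0)\to(p,p',1)$ as $\vartheta\to0$. Fix $\vartheta$ so small that Lacey's theorem applies.

Let $F_1=F^{p/p_1}$, $F_2=F^{p/2}$, $H_1=H^{p'/p_2}$, and
$$X=\|\cM_\theta(F_1,H_1)\|_{L^{r_0}(d\theta)},\qquad Y=\|\cM_\theta F_2\|_{L^s(d\theta)} .$$
Apply Lacey's theorem on each line parallel to $\theta$, use H\"older's inequality in the transversal variables, and integrate in $\theta$. This gives $\|X\|_{r_0}\lesssim1$. By \eqref{cdr}, $\|Y\|_2\lesssim1$.

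Since $F^\rho=F_1^{1-\vartheta}F_2^\vartheta$ and $H^\rho=H_1^{1-\vartheta}$, polar coordinates and H\"older's inequality give
\begin{align*}
\sup_{r>0}r^{-d}\int_{|\xi|<r}F(c+\xi)^\rho H(c-\xi)^\rho d\xi&\lesssim\int\cM_\theta(F_1,H_1)(c)^{1-\vartheta}\,\cM_\theta F_2(c)^\vartheta\,d\theta\\
&\le X(c)^{1-\vartheta}Y(c)^\vartheta .
\end{align*}
The last step uses the first identity in \eqref{exps}. By the second identity,
$$\int(X^{1-\vartheta}Y^\vartheta)^{1/\rho}\le\|X\|_{r_0}^{(1-\vartheta)/\rho}\|Y\|_2^{\vartheta/\rho}\lesssim1 .$$
\end{proof}

\begin{proposition}\label{KG}
Let $1<p<\infty$, and define $[\,\cdot\,]_d$ with the exponent $\rho$ of Lemma \ref{bilinear}. Then for every $G\ge0$,
$$\|K_G\|_{L^p\to L^p}\lesssim\sup_c\,[G(c,\cdot)]_d .$$
\end{proposition}

\begin{proof}
For $F,H\ge0$, H\"older's inequality on each $A_j$ gives
\begin{multline*}
\int G(c,\xi)F(c+\xi)H(c-\xi)\,d\xi\\
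\le[G(c,\cdot)]_d\,\sup_{j\ge0}\Big(2^{-jd}\int_{A_j}F(c+\xi)^\rho H(c-\xi)^\rho d\xi\Big)^{1/\rho}.
\end{multline*}
Integrate in $c$, and use \eqref{form} and Lemma \ref{bilinear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\rho$ from Lemma \ref{bilinear}. By Lemmas \ref{local} and \ref{hardy}, for each $\psi\in\Sch$,
\begin{equation}\label{key}
\sup_c\,[V_\psi\sigma_g(c,\cdot)]_d\lesssim\|\sigma_g\|_\cC+\|L\sigma_g\|_\cC .
\end{equation}
Part (i) now follows from Lemma \ref{kernel} and Proposition \ref{KG}.

Let $G$ be the majorant in Lemma \ref{majorant}, and put
$$\delta_J=\sup_c\sum_{j\ge J}2^{jd}M_j(G(c,\cdot)).$$
By Minkowski's inequality, $\delta_J$ is bounded by a constant times the sum of the same quantities for the functions $V_{\psi_l}\sigma_g$. In particular $\delta_0<\infty$.

For a finite set $E\subset\Gamma$ let $w_E=\sum_{x\notin E}\omega_x$. These functions of $\xi$ are uniformly bounded, and they decrease to $0$ locally uniformly as $E$ increases to $\Gamma$. By Lemmas \ref{kernel} and \ref{majorant},
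\begin{equation}\label{remainder}
\Big|U\Big(T_gf-\sum_{x\in E}T_{g_x}f\Big)\Big|\lesssim K_{w_EG}|Uf|,\qquad f\in\cD .
\end{equation}
Since $K_G$ is bounded on $L^p$, the remainders are uniformly bounded on $F^p_\alpha$. They tend to $0$ on $\cD$ by dominated convergence, and hence they tend to $0$ strongly.

Fourier inversion and \eqref{key} give $\sup_c|\sigma_g(c)|\lesssim\sup_c\|V\sigma_g(c,\cdot)\|_1<\infty$. So $h=\cH_t\sigma_g$ is bounded, and all derivatives of $\sigma_h$ are bounded. By (i), the map $y\mapsto T_{\tau_yh}$ is bounded and Lipschitz in operator norm. The integral in (ii) therefore converges in norm. Since $g_x=h*\cF(\varphi_xa^{-1}_{\frac1{2\alpha}+t})$, Fubini's theorem shows that it has the same matrix coefficients on $\cD$ as $T_{g_x}$. This proves (ii).

Suppose that $L\sigma_g\in\cC_u$. Use \eqref{ell} and \eqref{tail}, choosing first $\kappa$ large by Lemma \ref{local} and then $J$ large. This shows that $\delta_J\to0$. By \eqref{remainder} and Proposition \ref{KG},
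$$\Big\|T_g-\sum_{x\in E}T_{g_x}\Big\|\lesssim\delta_0\sup_{|\xi|<2^J}w_E(\xi)+\delta_J$$
for every $J$, and (iii) follows.
\end{proof}

\section{Sharpness}

The examples are built from Schwartz Weyl symbols. The kernels $k_w$ are linearly independent, so each $\sigma\in\Sch$ defines a sesquilinear form on $\cD$ by
$$\Omega_\sigma(k_{c+\xi},k_{c-\xi})=e^{2i\alpha[c,\xi]}V\sigma(c,\xi).$$
Let $\Sch_0=\cF(C_c^\infty)$. Each $\sigma\in\Sch_0$ equals $\sigma_g$ for some $g\in\Sch$, and then $\Omega_\sigma(f,h)=\langle T_gf,h\rangle$ by \eqref{matrix}.

The space $\Sch_0$ is dense in $\Sch$. The numbers $\Omega_\sigma(f,h)$, and all the norms of $\sigma$ used below, are continuous on $\Sch$. So a Schwartz function which satisfies finitely many strict inequalities for these quantities can be replaced by an element of $\Sch_0$. We do this without further comment.

The Weyl operators $W_yf=k_y\,\tau_yf$ preserve $\cD$ and are isometric on every $F^p_\alpha$. The next lemma is a variant of the summation lemma of Looi \cite{Looi}.

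\begin{lemma}\label{glue}
Let $\sigma_j\in\Sch_0$ and $f_j,h_j\in\cD$ for $j\ge1$. If $|y_j|\to\infty$ fast enough, there is an admissible $g$ such that $\sigma_g=\sum\tau_{y_j}\sigma_j$ locally uniformly and
$$|\langle T_gW_{y_j}f_j,W_{y_j}h_j\rangle-\Omega_{\sigma_j}(f_j,h_j)|\le2^{1-j}.$$
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the norm of $L^2(d\lambda_\alpha)$. Let $g^j\in\Sch$ have Weyl symbol $\tau_{y_j}\sigma_j$, and put $f^j=W_{y_j}f_j$ and $h^j=W_{y_j}h_j$. A change of variables gives $\langle g^jf^j,h^j\rangle=\Omega_{\sigma_j}(f_j,h_j)$.

For $\phi\in\Sch$ and $f\in\cD$, we have $\|\phi W_{-y}f\|=\|(\tau_y\phi)f\|\to0$ as $|y|\to\infty$. This is uniform for $f=k_w$ with $w$ in a compact set. So, given $y_1,\dots,y_{j-1}$, all large $y_j$ satisfy
$$\sup_{|w|\le j}\|g^jk_w\|+\sum_{l<j}\big(|\langle g^jf^l,h^l\rangle|+|\langle g^lf^j,h^j\rangle|\big)\le2^{-j}.$$
Then $g=\sum g^j$ converges in each $L^2(|k_w|^2d\lambda_\alpha)$, so it is admissible, and the stated inequality holds. The formula for $\sigma_g$ follows from $|\sigma_\phi(w)|\le2^n\|\phi k_w\|$, which is valid for every admissible $\phi$.
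\end{proof}

Let $Z=\sqrt{\pi/\alpha}\,\mathbb Z^d$. Then $e^{2i\alpha[\mu,\xi]}=1$ for $\mu,\xi\in Z$, so the phases in $\Omega_\sigma$ disappear on $Z$. The same arithmetic underlies the lattice states of \cite{GKP}. Since $|Uk_z(w)|=e^{-\alpha|z-w|^2/2}$, we have
\begin{equation}\label{synth}
\Big\|\sum_{z\in2Z}\beta_zk_z\Big\|_{p,\alpha}\le C_{n,\alpha}\|\beta\|_{\ell^p},\qquad1\le p\le\infty .
\end{equation}
For $b\in C_c^\infty(\R^d\times\R^d)$ and a compactly supported Riemann integrable $F$, put
$$\sigma_{b,R}(y)=\sum_{\mu\in Z}b\big(\mu/R,\,R(y-\mu)\big),\qquad F_R=\sum_{z\in2Z}F(z/R)k_z .$$
Let $\widehat b$ be the transform of $b$ in the second variable.

\begin{lemma}\label{transfer}
There is $C_*>0$, depending only on $n$ and $\alpha$, such that
\begin{gather*}
\lim_{R\to\infty}R^{-d}\,\Omega_{\sigma_{b,R}}(F_R,H_R)=C_*I(b),\\
I(b)=\iint\widehat b(c,\xi)F(c+\xi)\overline{H(c-\xi)}\,d\xi\,dc .
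\end{gather*}
\end{lemma}

\begin{proof}
Let $z,w\in2Z$. Then $c=\frac{z+w}2$ and $\xi=\frac{z-w}2$ are in $Z$, and
\begin{align*}
\Omega_{\sigma_{b,R}}(k_z,k_w)&=R^{-d}\sum_{\mu\in Z}\int\gamma\Big(\mu+\frac vR\Big)\,b\Big(\frac{c+\mu}R,v\Big)e^{4i\alpha[v,\xi/R]}dv\\
&=R^{-d}\Big(\widehat b\Big(\frac cR,\frac\xi R\Big)\sum_{\mu\in Z}\gamma(\mu)+O(R^{-1})\Big),
\end{align*}
uniformly in $z$ and $w$. Multiply by $R^{-d}F(z/R)\overline{H(w/R)}$ and sum over the $O(R^{2d})$ pairs which contribute. The main terms form a Riemann sum for a positive multiple of $I(b)$, and the total error is $O(R^{-1})$.
\end{proof}

For large $R$ the terms of $\sigma_{b,R}$ have disjoint supports, and a bounded number of them meet any unit ball. So, with constants independent of $b$,
\begin{equation}\label{norms}
\begin{gathered}
\|\sigma_{b,R}\|_\infty\le\|b\|_\infty,\qquad\|L\sigma_{b,R}\|_\cC\lesssim\sup_c\|Lb(c,\cdot)\|_1,\\
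\|\cN_{s,r}\sigma_{b,R}\|_\infty\lesssim\sup_c\|b(c,R\,\cdot)\|_{W^{s,r}},
\end{gathered}
\end{equation}
where $L$ is any homogeneous operator of order $d$. We also have
\begin{equation}\label{scale}
\|u(R\,\cdot)\|_{W^{s,r}}\lesssim R^{s-d/r}\|u\|_{W^{s,r}}\qquad(R\ge1).
\end{equation}
Except in Remark \ref{converse}, we apply Lemma \ref{transfer} with $F=H=\mathbf 1_{[-1,1]^d}$, and we put $f_R=R^{-d/2}F_R$. By the lemma and \eqref{synth},
\begin{equation}\label{test}
\Omega_{\sigma_{b,R}}(f_R,f_R)\to C_*I(b),\qquad\|f_R\|_{p,\alpha}\|f_R\|_{p',\alpha}\lesssim1\quad(1\le p\le\infty).
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}]
(a) We have $I(b)=\iint b\,\mathcal W$, where
$$\mathcal W(c,v)=\int F(c+\xi)F(c-\xi)e^{4i\alpha[v,\xi]}d\xi .$$
For $c\in(-1,1)^d$ this is the Fourier transform of the indicator function of a box, so it is not integrable in $v$. Hence there are $b_j\in C_c^\infty$ with $\|b_j\|_\infty<2^{-j}$ and $C_*|I(b_j)|>j$.

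Take $R_j$ large. By \eqref{norms}--\eqref{test} we obtain $\sigma_j\in\Sch_0$ with
$$\|\sigma_j\|_\infty<2^{-j},\qquad\max_{1\le l\le j}\|\cN_{d-1/l,1}\sigma_j\|_\infty<2^{-j},\qquad|\Omega_{\sigma_j}(f_{R_j},f_{R_j})|>j .$$
The symbol $g$ from Lemma \ref{glue} has the required regularity. Since $|\langle T_gf,h\rangle|\lesssim\|T_gf\|_{p,\alpha}\|h\|_{p',\alpha}$, the operator $T_g$ is unbounded on every $F^p_\alpha$.

(b) Let $\phi\in C_c^\infty$ satisfy $0\le\phi\le1$ and $\phi=1$ on $[-1,1]^d$. For $u\in C_c^\infty$ consider
\begin{equation}\label{bump}
b(c,v)=\phi(c)u(v/M).
\end{equation}
Then $I(b)=\int\widehat u(\xi)\int F(c+\xi/M)F(c-\xi/M)\,dc\,d\xi$. As $M\to\infty$ this tends to a fixed positive multiple of $u(0)$.

Let $\chi_0\in C_c^\infty$ be radial, nonincreasing and equal to $1$ near $0$. For $N\ge2$ define $u\in\Sch$ by
$$\cF u(\eta)=\frac{\chi_0(\eta/N)-\chi_0(\eta)}{L(2\pi i\eta)} .$$
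Then $\|Lu\|_1\le2\|\cF^{-1}\chi_0\|_1$. In polar coordinates, $u(0)=\int\cF u$ is a nonzero constant times $\log N\int_{|\theta|=1}d\theta/L(\theta)$. The last integral is nonzero, since a real elliptic $L$ has constant sign on the sphere.

After approximation and normalization we get $u_j\in C_c^\infty$ with $\|Lu_j\|_1<2^{-j}$ and $|u_j(0)|$ as large as we wish. By \eqref{bump} we get $b_j$ with $C_*|I(b_j)|>j$ and $\sup_c\|Lb_j(c,\cdot)\|_1<2^{-j}$, because $\|Lu\|_1$ is invariant under dilation of $u$. Now argue as in (a), with $\|L\sigma_j\|_\cC\lesssim2^{-j}$ in place of the bound for $\|\sigma_j\|_\infty$.

(c) Fix $b$ with $C_*|I(b)|>1$. For large $R_j$ we obtain $\sigma_j\in\Sch_0$ with
$$\|\cN_{d,1}\sigma_j\|_\infty<C,\qquad\|\sigma_j\|_\cC<2^{-j},\qquad|\Omega_{\sigma_j}(f_{R_j},f_{R_j})|>1 .$$
Apply Lemma \ref{glue}. We choose $y_j$ so that, in addition, the bounded sets $y_j+\{\cN_{d,1}\sigma_j>2^{-j}\}$ are disjoint and the bounded sequence $W_{y_j}f_{R_j}$ tends weakly to $0$ in $F^2_\alpha$. Then $\cN_{d,1}\sigma_g\le C+1$, so $T_g$ is bounded by Theorem \ref{main}. By the inequality in Lemma \ref{glue} it is not compact.

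Its Berezin transform $\sum_j\tau_{y_j}(\gamma*\sigma_j)$ is a uniformly convergent sum of Schwartz functions, so it vanishes at infinity. Bauer and Isralowitz \cite{BI} proved that an operator in the Toeplitz algebra whose Berezin transform vanishes at infinity is compact. Hence $T_g$ is not in that algebra.
\end{proof}

The identity $\gamma\,\sigma(c+\cdot)=\int\gamma\,(\tau_y\chi)\,\sigma(c+\cdot)\,dy$ and the decay of the derivatives of $\gamma$ give
\begin{equation}\label{window}
\|\gamma\,\sigma(c+\cdot)\|_{W^{s,r}}\lesssim\int e^{-|y|}\,\cN_{s,r}\sigma(c+y)\,dy .
\end{equation}

\begin{proof}[Proof of Theorem \ref{range}]
\emph{Sufficiency.} The endpoint case follows from Theorem \ref{main}. In the other case let $q=\min\{r,p,p'\}\le2$, and choose $s_1$ with $d/q<s_1<s$. For functions supported in the unit ball, $W^{s,r}\subset W^{s_1,q}$. By \eqref{window}, the embedding $W^{s_1,q}\subset B^{s_1}_{q,\infty}$ and the Hausdorff--Young inequality,
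$$\sup_c\|V\sigma_g(c,\cdot)\|_{L^{q'}(A_j)}\lesssim2^{-js_1}\|\cN_{s,r}\sigma_g\|_\infty .$$
Next, for all $F\in L^p$ and $H\in L^{p'}$,
$$\int\Big(\int_{|\xi|<R}|F(c+\xi)H(c-\xi)|^qd\xi\Big)^{1/q}dc\lesssim R^{d/q}\|F\|_p\|H\|_{p'} .$$
Indeed, by dilation we may take $R=1$. The integral over $c$ in a unit cube $Q$ is then
$$\lesssim\|F\|_{L^q(3Q)}\|H\|_{L^q(3Q)}\lesssim\|F\|_{L^p(3Q)}\|H\|_{L^{p'}(3Q)},$$
and we sum over $Q$. Since $\sum_j2^{j(d/q-s_1)}<\infty$, formula \eqref{form} shows that $K_{|V\sigma_g|}$ is bounded on $L^p$. Lemma \ref{kernel} completes this part.

\emph{Necessity.} By Lemma \ref{glue}, it suffices in each excluded case to show that the quotient
$$\frac{|\Omega_\sigma(f,h)|}{\|\cN_{s,r}\sigma\|_\infty\|f\|_{p,\alpha}\|h\|_{p',\alpha}},\qquad\sigma\in\Sch,\quad f,h\in\cD,$$
is unbounded.

If $s<d/r$, take $\sigma_{b,R}$ with $I(b)\ne0$ and let $R\to\infty$ in \eqref{norms}--\eqref{test}.

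If $s=d/r$ and $1<r<\infty$, then $W^{s,r}\not\subset L^\infty$. So there are $u\in C_c^\infty$ with $\|u\|_{W^{s,r}}=1$ and $|u(0)|$ arbitrarily large. Take $b$ as in \eqref{bump} with $M$ large, so that $|I(b)|\gtrsim|u(0)|$. For large $R\ge M$ we have $\|\cN_{s,r}\sigma_{b,R}\|_\infty\lesssim\|u(R\cdot/M)\|_{W^{s,r}}\lesssim1$, and \eqref{test} applies.

Suppose that $p<\infty$ and $s\le d/p$. For a finite set $E\subset Z$, signs $\epsilon_\mu$, and numbers $\beta_\mu\ge0$ with $\|\beta\|_{\ell^{p'}}=1$, put
$$\sigma(y)=\sum_{\mu\in E}\epsilon_\mu(1+|\mu|)^{-s}e^{4i\alpha[y,\mu]}\chi(y-\mu),\qquad h=\sum_{\mu\in E}\epsilon_\mu\beta_\mu k_{2\mu}.$$
Then $\|\cN_{s,r}\sigma\|_\infty\lesssim1$ and $\|h\|_{p',\alpha}\lesssim1$. Since $\Omega_\sigma(k_0,k_{2\mu})=V\sigma(\mu,-\mu)$, the average of $\Omega_\sigma(k_0,h)$ over the signs is
$$\Big(\int\gamma\chi\Big)\sum_{\mu\in E}(1+|\mu|)^{-s}\beta_\mu .$$
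This is unbounded, because $\sum_{\mu\in Z}(1+|\mu|)^{-sp}=\infty$. The case $p'<\infty$, $s\le d/p'$ follows from $\Omega_{\bar\sigma}(f,h)=\overline{\Omega_\sigma(h,f)}$. Together these cover all the excluded cases.
\end{proof}

\begin{remark}\label{converse}
Theorem \ref{main} implies a bilinear maximal inequality. Take $u\in C_c^\infty$ with $\widehat u\ge\mathbf 1_{B(0,1)}$, and finitely many $0\le\phi_j\in C_c^\infty$ with $\sum\phi_j\le1$. Put $b(c,v)=\sum\phi_j(c)u(2^jv)$. By \eqref{norms} and \eqref{scale}, $\|\cN_{d,1}\sigma_{b,R}\|_\infty\lesssim1$ for large $R$. For $0\le F,H\in C_c$, Theorem \ref{main}(i), Lemma \ref{transfer} and \eqref{synth} then give $I(b)\lesssim\|F\|_p\|H\|_{p'}$. Taking the supremum over the $\phi_j$, we find
$$\int\sup_{j\in\mathbb Z}2^{-jd}\int_{|\xi|<2^j}F(c+\xi)H(c-\xi)\,d\xi\,dc\lesssim\|F\|_p\|H\|_{p'} .$$
For $p=2$ this is the $d$-dimensional form of Calder\'on's conjecture, which was settled in \cite{Lac}.
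\end{remark}

\section{Schatten $p$-class}

We finish with the Schatten classes $\cS_p$ on $F^2_\alpha$. It is shown in \cite{BCI} and in \cite[Section 4]{WZ} that $\|T_g\|_{\cS_p}\lesssim\|\sigma_g\|_{W^{2n+1,p}}$; see \cite{FvL} for related estimates for Weyl operators. For integers $k$ we have $\|\cN_{k,1}\sigma\|_p\lesssim\|\sigma\|_{W^{k,p}}$, so the next theorem contains this bound.

\begin{theorem}\label{schatten}
Let $1\le p<\infty$ and $s\ge0$. The estimate
\begin{equation}\label{Sp}
\|T_g\|_{\cS_p}\le C\|\cN_{s,1}\sigma_g\|_p
\end{equation}
holds, with $C$ independent of the admissible symbol $g$, if and only if $s\ge2n\max\{\frac1p,\frac1{p'}\}$. If $\cN_{2n,1}\sigma_g$ vanishes at infinity, then $T_g$ is compact.
\end{theorem}

\begin{proof}
Define $[\,\cdot\,]_s$ with the exponent $\rho$ that Lemma \ref{bilinear} gives for $L^2$. For a bounded function $G$, write $[G]_s(c)=[G(c,\cdot)]_s$ and consider the form
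$$\langle A_Gf,h\rangle=\iint G(c,\xi)\,Uf(c+\xi)\overline{Uh(c-\xi)}\,d\xi\,dc,\qquad f,h\in\cD .$$
It is an integral of rank one operators of norm one. It is also a constant multiple of the compression of an integral operator with kernel $G(\frac{z+w}2,\frac{z-w}2)$. These two descriptions, the inequality $\nu\ge2$ and Proposition \ref{KG} give
\begin{equation}\label{three}
\begin{gathered}
\|A_G\|_{\cS_1}\le\|G\|_1\lesssim\|[G]_d\|_1,\qquad\|A_G\|_{\cS_2}\lesssim\|G\|_2\lesssim\|[G]_{d/2}\|_2,\\
\|A_G\|\lesssim\|[G]_d\|_\infty .
\end{gathered}
\end{equation}

For sufficiency we may take $s=d\max\{1/p,1/p'\}$. The point $(1/p,s)$ lies on the segment from $(\frac12,\frac d2)$ to $(1,d)$ or on the segment from $(\frac12,\frac d2)$ to $(0,d)$. Parametrize this segment affinely as $(1/p(\zeta),s(\zeta))$, $0\le\zeta\le1$, and let $\zeta$ be complex. Put $w=[G]_s$, and for $\xi\in A_j$ let
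$$G_\zeta(c,\xi)=2^{j(s-s(\zeta))}w(c)^{\frac p{p(\zeta)}-1}G(c,\xi)\,\mathbf 1_{\{j\le N,\ |c|\le N,\ 1/N\le w(c)\le N\}} .$$
On the line $\Re\zeta=l\in\{0,1\}$ we have $[G_\zeta]_{s(l)}\le w^{p/p(l)}$. Apply the three lines theorem for Schatten classes with \eqref{three}, and let $N\to\infty$. The forms converge on $\cD$, so
$$\|A_G\|_{\cS_p}\lesssim\|[G]_s\|_p .$$

Suppose that $\cN_{s,1}\sigma_g\in L^p$, and let $G=e^{2i\alpha[c,\xi]}V\sigma_g$. This function is bounded by \eqref{window}, and $T_g$ is a constant multiple of $A_G$ by Lemma \ref{kernel}. For every $s>0$,
$$[\widehat u]_s\lesssim\|u\|_{W^{s,1}} .$$
For integer $s$ this is Lemma \ref{hardy} with $L=(\partial^\beta)_{|\beta|=s}$. Otherwise it is immediate from $W^{s,1}=B^s_{1,1}$. Together with \eqref{window} it gives
$$[G]_s\lesssim e^{-|\cdot|}*\cN_{s,1}\sigma_g ,$$
and \eqref{Sp} follows.

If $\cN_{d,1}\sigma_g$ vanishes at infinity, the same bound shows that $[G]_d$ does. By \eqref{three}, restricting $G$ to $|c|\le N$ gives trace class operators which converge to $A_G$ in norm. So $T_g$ is compact.

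Conversely, assume \eqref{Sp}. For $\sigma\in\Sch$, the form $\Omega_\sigma$ defines an operator $B_\sigma\in\cS_1$ which depends continuously on $\sigma$. By density of $\Sch_0$, we have $\|B_\sigma\|_{\cS_p}\le C\|\cN_{s,1}\sigma\|_p$ for all $\sigma\in\Sch$.

First take $\sigma=\sigma_{b,R}$ with $I(b)\ne0$. It is supported in a ball of radius $O(R)$, so \eqref{norms}--\eqref{test} give $1\lesssim R^{s-d+d/p}$. Hence $s\ge d/p'$.

Next take $\sigma=\chi(R\,\cdot)$. For a small fixed $\delta>0$ and $|\xi|\le\delta R$,
$$|\langle B_\sigma k_\xi,k_{-\xi}\rangle|=|V\sigma(0,\xi)|\gtrsim R^{-d}.$$
The map $B\mapsto\langle Bk_\xi,k_{-\xi}\rangle$ is bounded from $\cS_p$ to $L^p(d\xi)$. This is clear for $p=\infty$, follows from the Cauchy--Schwarz inequality on rank one operators for $p=1$, and holds in general by interpolation. So $R^{-d+d/p}\lesssim R^{s-d}$, and $s\ge d/p$.
\end{proof}

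\end{document}
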